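# The Sharp Metric Distortion of Sortition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A panel of $k$ agents is drawn from a population in a metric space and chooses, among $m$ alternatives, the one closest to its members in total. Caragiannis, Micha and Peters showed that a uniformly random panel of size $O(\varepsilon^{-2}\ln(m/\varepsilon))$ has expected distortion at most $1+\varepsilon$. We determine the exact asymptotics. The optimal distortion over all selection algorithms is $1+(1+o(1))\,\varphi(\ln m/k)$ as $m\to\infty$, uniformly in $k$, for an explicit function $\varphi$, and uniform selection attains it. In particular, the optimal panel size is $(\frac23+o(1))\varepsilon^{-2}\ln m$ as $m\to\infty$ and $\varepsilon\to0$. We also give a fair algorithm that attains this optimum and has distortion at most $5+8/(k-2)$ on every panel it can output. The previous ex-post bound was $127$, and no fair algorithm can beat $5+4/(k-2)$.

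## 1. Introduction

### Model

We use the model of [CMP24]. An instance consists of a set $N$ of $n\ge k$ agents, a set $C$ of alternatives, and a pseudometric $d$ on $N\cup C$. The social cost of $a\in C$ is $\mathrm{SC}(a)=\sum_{i\in N}d(i,a)$.

A *selection algorithm* $\mathcal A$ sees the distances between agents, but not the alternatives. It outputs a random panel $P\subseteq N$ of size $k$. It is *fair* if every agent is selected with probability $k/n$. The panel chooses an alternative $\hat a$ minimizing $\sum_{i\in P}d(i,a)$. All our results hold for every tie-breaking rule.

The *ex-ante distortion* is
$$\operatorname{dist}(\mathcal A;m,k)=\sup\frac{\mathbb E\,\mathrm{SC}(\hat a)}{\min_a \mathrm{SC}(a)},$$
where the supremum is over instances with at most $m$ alternatives and any number of agents. The *ex-post distortion* is the supremum of $\mathrm{SC}(\hat a)/\min_a\mathrm{SC}(a)$ over all instances and all panels of positive probability. If the optimum is zero, every panel chooses an optimal alternative, so we ignore such instances.

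### Best previous results

Caragiannis, Micha and Peters [CMP24] proved the following.

- Uniform selection has ex-ante distortion at most $1+\varepsilon$ for some $k=O(\varepsilon^{-2}\ln(m/\varepsilon))$. This is their main theorem.
- For $m>6^9$ and $\varepsilon\le1/30$, every algorithm needs $k>\min\{m-1,\ \ln(m-1)/(288\varepsilon^2)\}$.
- Every fair algorithm has ex-ante distortion at most $3$, which is tight for unbounded $m$.
- Fair Greedy Capture [EM24] has ex-post distortion at most $127$ for $k\ge3$, and ex-ante distortion at most $1+\varepsilon$ for some $k=O(\varepsilon^{-3}\ln(m/\varepsilon))$.
- No deterministic algorithm has distortion below $5$. They ask to close the gap between $5$ and $127$.

Brustle, Fioravanti, Ponitka and Vollen [BFPV25] showed that $k=O(\tau\varepsilon^{-2}\log(1/\varepsilon))$ suffices in spaces of Assouad dimension $\tau$, including $([0,1]^\tau,\ell_p)$. They proved a lower bound of $\Omega(\tau\varepsilon^{-2})$ for $\ell_\infty$.

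Related work on sampling for the $1$-median problem, such as [Ind99, HJL23, CKP26], gives bounds up to constant or logarithmic factors that hold with constant or high probability. To our knowledge, no sharp constant was known in general metrics, and the bound $127$ had not been improved.

### New results

Let $\operatorname{kl}(q\|p)=q\ln\frac qp+(1-q)\ln\frac{1-q}{1-p}$. For $\rho\ge0$ and $0\le\varepsilon<2$, define
$$\varphi(\rho)=\max\Big\{\frac{2(p-q)}{1+2q}:\ 0\le q\le p\le1,\ \operatorname{kl}(q\|p)\le\rho\Big\},$$
$$I(\varepsilon)=\min\Big\{\operatorname{kl}(q\|p):\ 0\le q\le p\le1,\ \frac{1+2p}{1+2q}=1+\varepsilon\Big\}.$$
Lemma 7 shows that these functions are inverse to each other and that $I(\varepsilon)=\frac32\varepsilon^2-2\varepsilon^3+O(\varepsilon^4)$.

Call an algorithm *iid-dominated* if, on every input and for every $h:N\to(0,\infty)$,
$$\mathbb E\prod_{i\in P}h(i)\le\Big(\frac1n\sum_{i\in N}h(i)\Big)^k.\tag{1}$$
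Uniform selection is iid-dominated, since for it (1) is Maclaurin's inequality.

**Theorem 1 (sharp ex-ante distortion).** There is an absolute constant $\kappa$ such that the following hold for all $m\ge2$ and $k\ge1$.

(a) Every iid-dominated algorithm, in particular uniform selection, satisfies
$$\operatorname{dist}(\mathcal A;m,k)\le1+\big(1+\kappa(\ln m)^{-1/4}\big)\,\varphi\Big(\frac{\ln m}k\Big).$$

(b) Every algorithm, fair or not, satisfies
$$\operatorname{dist}(\mathcal A;m,k)\ge1+\big(1-\kappa(\ln m)^{-1/4}\big)\,\varphi\Big(\frac{\ln m}k\Big).$$

**Corollary 2 (sharp panel size).** Fix $\gamma>0$ and $\varepsilon_0\in(0,2)$. For all sufficiently large $m$ and every $\varepsilon\in(0,\varepsilon_0]$:

- if $k\ge(1+\gamma)\ln m/I(\varepsilon)$, every iid-dominated algorithm has ex-ante distortion at most $1+\varepsilon$;
- if $k\le(1+\gamma)^{-1}\ln m/I(\varepsilon)$, no algorithm does.

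Thus the optimal panel size is $(\frac23+o(1))\varepsilon^{-2}\ln m$ whenever $m\to\infty$ and $\varepsilon\to0$, at any relative rate.

**Theorem 3 (tight order for all parameters).** Let $m\ge2$ and $k\ge1$.

(a) Uniform selection has ex-ante distortion at most $1+\sqrt{8\ln m/k}+4/k$. Hence every $k\ge8\varepsilon^{-2}\ln m+8/\varepsilon$ gives distortion at most $1+\varepsilon$.

(b) Every iid-dominated algorithm has ex-ante distortion at most $1+9\sqrt{\ln m/k}$.

(c) If $C$ has doubling dimension at most $\tau$, where $\tau\ge1$, every iid-dominated algorithm has ex-ante distortion $1+O(\sqrt{\tau/k})$. Here $C$ may be infinite, provided the minimizers exist.

(d) Every algorithm has $\operatorname{dist}(\mathcal A;m,k)\ge1+\Omega(\min\{1,\sqrt{\ln m/k}\})$.

Part (c) removes the factor $\log(1/\varepsilon)$ from the bound of [BFPV25] for $([0,1]^\tau,\ell_p)$ and matches their lower bound for $\ell_\infty$.

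**Theorem 4 (best of both worlds).** Let $k\ge3$.

(a) There is a fair, iid-dominated algorithm with ex-post distortion at most $5+\frac8{k-2}$.

(b) Every fair algorithm has ex-post distortion at least $5+\frac4{k-2}$.

The algorithm in (a) therefore also attains the sharp ex-ante bound of Theorem 1.

### The main idea

The lower bound uses instances in which agents are at distance $1$ or $3$ from each bad alternative. If a fraction $p$ of the population and a fraction $q$ of the panel are at distance $3$, the panel underestimates the average cost by the factor $(1+2p)/(1+2q)$. This explains $\varphi$.

The main task is to show that no metric is asymptotically worse. We attach each relevant alternative to one of $m^{o(1)}$ *anchor* agents and split its cost function into three parts:

1. a nonnegative part determined by the anchor and a radius $r$;
2. a part supported on very few agents;
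3. a part with values in $[r,3r]$.

The first two parts have negligible sampling error. The third behaves no worse than the $\{1,3\}$ instances.

## 2. Preliminaries

For $h:N\to\mathbb R$, let $\mu h$ and $\nu h$ be its averages over $N$ and over $P$. We also use $\mu$ for the uniform measure on $N$. For $x\in N\cup C$, put $f_x(i)=d(i,x)$. Then $|f_x-f_y|\le d(x,y)$ pointwise. Throughout,
$$\ell=\ln m,\qquad\rho=\ell/k,$$
and all implied constants are absolute.

In the upper-bound proofs, $c$ is an optimal alternative and $d$ is scaled so that $\mu f_c=1$. We write
$$\Delta=\mu f_{\hat a}-1\ge0,\qquad D=d(\hat a,c).$$
Since $\nu f_{\hat a}\le\nu f_c$, the triangle inequality gives
$$\Delta\le(\mu-\nu)(f_{\hat a}-f_c),\qquad\Delta\le D\le\nu f_{\hat a}+\nu f_c\le2\nu f_c.\tag{2}$$

**Lemma 5.** An iid-dominated algorithm is fair. It also satisfies the following, where $H$ is a finite nonempty family of functions on $N$.

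(a) If $0\le h\le1$ and $0\le q\le\mu h$, then $\Pr[\nu h\le q]\le e^{-k\operatorname{kl}(q\|\mu h)}$.

(b) If each $h\in H$ takes values in an interval of length $R$, then
$$\mathbb E\max_{h\in H}(\mu-\nu)h\le R\sqrt{\frac{\ln|H|}{2k}}.$$

(c) If each $h\in H$ satisfies $0\le h\le1$ and $\mu h\le\eta$, then for every $\theta>0$,
$$\mathbb E\max_{h\in H}(\nu-\mu)h\le\frac{\ln|H|}{k\theta}+\eta\theta e^\theta.$$

*Proof.* By (1), $\mathbb Ee^{\theta k\nu h}\le(\mu e^{\theta h})^k$ for all real $\theta$, with equality at $\theta=0$. The derivatives at $0$ therefore agree, so $\mathbb E\nu h=\mu h$. This is fairness.

The rest is the standard Chernoff–Hoeffding argument [Hoe63]. For $0\le h\le1$, convexity gives
$$\mu e^{\theta h}\le1+(e^\theta-1)\mu h.\tag{3}$$
Markov's inequality, optimized over $\theta\le0$, gives (a).

For (b) and (c), use $\mathbb E\max_hX_h\le\frac1{k\theta}\ln\sum_h\mathbb Ee^{k\theta X_h}$. In (b), Hoeffding's lemma bounds each summand by $e^{k\theta^2R^2/8}$, and we optimize $\theta$. In (c), (3) bounds each summand by $\exp(k\eta(e^\theta-1-\theta))\le\exp(k\eta\theta^2e^\theta)$. ∎

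The next lemma controls distant alternatives. Tail bounds of this kind also appear in [CMP24, BFPV25].

**Lemma 6.** For an iid-dominated algorithm, $\mathbb E\Delta\le2$, and $\Pr[D\ge t]\le(4/t)^{k/2}$ for $t\ge1$. If $k\ge4$, then
$$\mathbb E(D-4)_+\le\frac8{k-2},\qquad\mathbb E\big[\Delta\mathbf 1_{D>8}\big]\le\frac{16}{\sqrt k}.$$

*Proof.* The first claim follows from (2) and fairness.

The triangle inequality gives $f_{\hat a}-f_c\ge D-2\min(f_c,D)$. Averaging over $P$ yields $\nu\min(f_c,D)\ge D/2$. So $D\ge t$ implies $\nu h\ge1/2$ for the fixed function $h=\min(f_c/t,1)$, which has $\mu h\le1/t$. By (1) and (3) with $e^\theta=t$,
$$\Pr[\nu h\ge1/2]\le t^{-k/2}\big(1+(t-1)/t\big)^k\le(4/t)^{k/2}.$$
Integrating this tail gives $\mathbb E(D-4)_+\le8/(k-2)$ and
$$\mathbb E[D\mathbf 1_{D>8}]\le2^{-k/2}\Big(8+\frac{16}{k-2}\Big)\le\frac{16}{\sqrt k}.$$
Finally, $\Delta\le D$. ∎

**Lemma 7.**

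(a) $\varphi(t\rho)\le t\varphi(\rho)$ for $t\ge1$.

(b) $2(1-e^{-\rho})\le\varphi(\rho)<2$.

(c) $\varphi$ is an increasing homeomorphism $[0,\infty)\to[0,2)$ with inverse $I$.

(d) $I(\varepsilon)=\frac32\varepsilon^2-2\varepsilon^3+O(\varepsilon^4)$ as $\varepsilon\to0$. Consequently $\varphi(\rho)\sim\sqrt{2\rho/3}$ as $\rho\to0$, and $\varphi(\rho)=\Theta(\min\{1,\sqrt\rho\})$ for all $\rho>0$.

*Proof.* The extrema defining $\varphi$ and $I$ are attained, because $\operatorname{kl}$ is lower semicontinuous on $[0,1]^2$.

(a) Let $(q,p)$ attain $\varphi(t\rho)$, and put $p'=q+(p-q)/t$. Convexity gives $\operatorname{kl}(q\|p')\le\rho$, and the objective at $(q,p')$ is $\varphi(t\rho)/t$.

(b) For the lower bound take $q=0$ and $p=1-e^{-\rho}$. The objective equals $2$ only at $(q,p)=(0,1)$, where the divergence is infinite.

(c) The function $\varphi$ is nondecreasing, so (a) implies continuity on $(0,\infty)$. Pinsker's inequality gives $\varphi(\rho)\le\sqrt{2\rho}$, hence continuity at $0$. For $\rho>0$, a maximizer has $q<p<1$, and any increase in $\rho$ allows an increase in $p$. So $\varphi$ is strictly increasing, and by (b) its range is $[0,2)$. The definitions give $I(\varphi(\rho))\le\rho$ and $\varphi(I(\varepsilon))\ge\varepsilon$. Hence $I=\varphi^{-1}$.

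(d) Suppose $1+2p=(1+\varepsilon)(1+2q)$. Use the identity
$$(1+2x)^2=12x(1-x)+(4x-1)^2$$
and substitute $1+2x=(1+v)(1+2q)$. This gives
$$\operatorname{kl}(q\|p)=\int_q^p\frac{x-q}{x(1-x)}\,dx\ \ge\ \int_q^p\frac{12(x-q)}{(1+2x)^2}\,dx=\int_0^\varepsilon\frac{3v\,dv}{(1+v)^2}.$$
The last integral is $\frac32\varepsilon^2-2\varepsilon^3+O(\varepsilon^4)$. For $q=1/4$ we have $(4x-1)^2=O(\varepsilon^2)$ on $[q,p]$, so the inequality is tight up to a factor $1+O(\varepsilon^2)$. ∎

## 3. Proof of Theorem 3(a)–(c)

Put $h_a=(f_a-f_c)/d(a,c)$, with $h_a=0$ if $d(a,c)=0$. These functions take values in $[-1,1]$. Let $M=\max_a(\mu-\nu)h_a$, which is nonnegative because $h_c=0$. By (2) and Lemma 5(b),
$$\Delta\le D\min(M,1),\qquad\mathbb EM\le\sqrt{2\rho}.$$

**(a)** Fix an agent $i$ and draw a uniform panel. If it does not contain $i$, replace a uniformly random member by $i$. The result is uniform among the panels containing $i$, and $M$ changes by at most $2/k$. Thus $\mathbb E[M\mid i\in P]\le\mathbb EM+2/k$. Using $D\le2\nu f_c$,
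$$\mathbb E\Delta\le2\,\mathbb E[M\,\nu f_c]=\frac2n\sum_{i\in N}f_c(i)\,\mathbb E[M\mid i\in P]\le\sqrt{8\rho}+\frac4k.$$
Since $\sqrt{8\rho}\le\varepsilon/2+4\rho/\varepsilon$, this is at most $\varepsilon$ when $k\ge8\varepsilon^{-2}\ell+8/\varepsilon$.

**(b)** If $k\le14$, then $9\sqrt\rho\ge2$ and Lemma 6 suffices. For $k\ge15$, use $\Delta\le4M+(D-4)_+$ to get
$$\mathbb E\Delta\le4\sqrt{2\rho}+\frac8{k-2}\le(4\sqrt2+3)\sqrt\rho\le9\sqrt\rho.$$

**(c)** We use standard chaining. By Lemma 6 we may assume $k\ge4$. The hypothesis means that each ball in $C$ is covered by at most $2^\tau$ balls in $C$ of half the radius.

Start with the ball $B(c,8)$ and take such covers recursively, discarding children that do not meet their parent. At depth $s$ there are at most $2^{\tau s}$ parent–child pairs. The two centres in each pair are at distance at most $24\cdot2^{-s}$. Every $a\in B(c,8)$ is the limit of the centres along a branch, so $f_a-f_c$ is a telescoping sum along that branch. Lemma 5(b) gives
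$$\mathbb E\sup_{a\in B(c,8)}(\mu-\nu)(f_a-f_c)\le\sum_{s\ge1}48\cdot2^{-s}\sqrt{\frac{\tau s\ln2}{2k}}=O\big(\sqrt{\tau/k}\big).$$
By (2), this bounds $\mathbb E[\Delta\mathbf 1_{D\le8}]$. Lemma 6 bounds the remainder by $16/\sqrt k$. ∎

## 4. The sharp upper bound

**Lemma 8 (anchor decomposition).** Let $a\in C$, $j\in N$ and $r\ge d(a,j)$. Put $b=(f_j-2r)_+$ and $y=(r-f_a)_+$. Then there is $w:N\to[0,1]$ such that
$$f_a=b+r(1+2w)-y.$$

*Proof.* We have
$$b+r=\max(f_j-r,r),\qquad f_a+y=\max(f_a,r),\qquad b+3r=\max(f_j+r,3r).$$
Since $|f_a-f_j|\le r$, it follows that $b+r\le f_a+y\le b+3r$. ∎

### Proof of Theorem 1(a)

For bounded $m$, the claim follows from Theorem 3(b) and Lemma 7(d) by enlarging $\kappa$. So assume that $m$ exceeds a suitable absolute constant.

If $\rho\ge2\ln\ell$, then $\varphi(\rho)\ge2(1-\ell^{-2})$, and the bound $\mathbb E\Delta\le2$ suffices. Assume from now on that $\rho<2\ln\ell$. Then $k\ge4$. Lemma 7(d) gives $\sqrt\rho=O(\sqrt{\ln\ell})\,\varphi(\rho)$, and hence
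$$\sqrt\rho\,\ell^{-3/10}=O(\ell^{-1/4})\,\varphi(\rho).\tag{4}$$

**Step 1: few anchors suffice.** Let $A=\{a\in C:d(a,c)\le8\}$ and $\eta=\exp(-\ell^{2/5})\le1/2$. For $a\in A$, define
$$r_a=\min\{r\ge0:\ \mu\{f_a\le r\}\ge\eta\}.$$
By minimality, $\mu\{f_a<r_a\}<\eta$. Markov's inequality gives $\mu\{f_c\le2\}\ge1/2$, so $r_a\le10$.

A sample of $\lceil\ell/\eta\rceil$ independent uniform agents misses a given set $\{f_a\le r_a\}$ with probability less than $1/m$. So some set of at most $\lceil\ell/\eta\rceil$ agents meets all these sets. We can therefore fix agents $j_a$ with $d(a,j_a)\le r_a$ such that $J=\{j_a:a\in A\}$ satisfies
$$\ln(2|J|)=O(\ell^{2/5}),\qquad d(j,c)\le18\ \text{ for all }j\in J.$$
Apply Lemma 8 to each triple $(a,j_a,r_a)$ to obtain
$$f_a=b_a+r_a(1+2w_a)-y_a.\tag{5}$$
Here $b_a\ge0$, $0\le y_a\le10$ and $\mu y_a\le10\eta$. None of these objects depends on the panel.

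**Step 2: a bound for each panel.** Define three nonnegative random variables:
$$E_1=\max_{a\in A}\big|(\mu-\nu)(b_a-f_c)\big|,\qquad E_2=\max_{a\in A}\big((\nu-\mu)y_a\big)_+,\qquad K=\max_{a\in A}K_a.$$
Here $K_a=\operatorname{kl}(\nu w_a\|\mu w_a)$ if $\nu w_a<\mu w_a$, and $K_a=0$ otherwise. Each $K_a$ is finite, because $\mu w_a=1$ forces $\nu w_a=1$. Put $E=E_1+E_2$. We claim that
$$\Delta\le(1+10\eta)\,\varphi(K)+3E\qquad\text{whenever }\hat a\in A.\tag{6}$$

To prove this, write $a=\hat a$, $r=r_a$, $p=\mu w_a$, $q=\nu w_a$ and $u=2r(p-q)$. By (2) and (5),
$$\Delta\le(\mu-\nu)(b_a-f_c)+u+(\nu-\mu)y_a\le u+E.\tag{7}$$
Averaging (5) over the population and using $b_a\ge0$ gives
$$r(1+2p)\le\mu f_a+\mu y_a\le1+\Delta+10\eta.$$
Subtracting $u$ and applying (7), we get
$$r(1+2q)\le1+10\eta+E.$$
Next, $u\le\varphi(K)\,r(1+2q)$. This holds by the definition of $\varphi$ if $q<p$, and trivially otherwise. Therefore
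$$\Delta\le\varphi(K)(1+10\eta+E)+E.$$
Since $\varphi<2$, this proves (6).

**Step 3: the main term.** Lemma 5(a) gives $\Pr[K_a\ge t]\le e^{-kt}$ for $t>0$. A union bound then gives $\Pr[K\ge\rho+t]\le e^{-kt}$, so $\mathbb E(K-\rho)_+\le1/k$. By monotonicity and Lemma 7(a),
$$\mathbb E\varphi(K)\le\varphi(\rho)\Big(1+\frac{\mathbb E(K-\rho)_+}\rho\Big)\le\Big(1+\frac1\ell\Big)\varphi(\rho).$$

**Step 4: the error terms.** We have
$$b_a-f_c=(f_{j_a}-f_c)-\int_0^{2r_a}\mathbf 1\{f_{j_a}>t\}\,dt.$$
Consequently,
$$E_1\le\max_{j\in J}\big|(\mu-\nu)(f_j-f_c)\big|+\int_0^{20}\max_{j\in J}\big|(\mu-\nu)\mathbf 1\{f_j>t\}\big|\,dt.$$
The functions $f_j-f_c$ take values in $[-18,18]$. Apply Lemma 5(b) to each maximum, including both signs of each function:
$$\mathbb EE_1\le(36+20)\sqrt{\frac{\ln(2|J|)}{2k}}=O\big(\sqrt\rho\,\ell^{-3/10}\big).$$

For $E_2$, apply Lemma 5(c) to $\{0\}\cup\{y_a/10:a\in A\}$ with $\theta=\sqrt\rho\,\ell^{3/10}$. This family has at most $m+1\le m^2$ members, so
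$$\mathbb EE_2\le10\Big(\frac{2\rho}\theta+\eta\theta e^\theta\Big)=10\sqrt\rho\,\Big(2\ell^{-3/10}+\ell^{3/10}e^{\theta-\ell^{2/5}}\Big)=O\big(\sqrt\rho\,\ell^{-3/10}\big).$$
The last step uses $\theta\le\sqrt{2\ln\ell}\,\ell^{3/10}=o(\ell^{2/5})$.

**Step 5: conclusion.** By Lemma 6, the event $\hat a\notin A$ contributes at most $16/\sqrt k=16\sqrt\rho\,\ell^{-1/2}$ to $\mathbb E\Delta$. Combining this with (6) and Steps 3 and 4,
$$\mathbb E\Delta\le(1+10\eta)(1+1/\ell)\,\varphi(\rho)+O\big(\sqrt\rho\,\ell^{-3/10}\big).$$
By (4), the right side is $(1+O(\ell^{-1/4}))\varphi(\rho)$. ∎

## 5. Matching lower bounds

We use a biased version of the $\{1,3\}$ construction of [CMP24], whose instance corresponds to $p=1/2$.

**Lemma 9.** Let $0<s<p\le1$ and $\beta=\Pr[\operatorname{Bin}(k,p)<sk]$. Every algorithm satisfies
$$\operatorname{dist}(\mathcal A;m,k)-1\ge\big(1-(1-\beta)^{m-1}\big)\frac{2(p-s)}{1+2s}.$$

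*Proof.* Take $n$ agents at pairwise distance $2$, and alternatives $a_0,\dots,a_{m-1}$ at pairwise distance $2$. Any choice of agent–alternative distances in $[1,3]$ completes this to a metric.

Put $a_0$ at distance $1+2s$ from every agent. Independently for each agent $i$ and each $t\ge1$, let $d(i,a_t)=3$ with probability $p$, and $d(i,a_t)=1$ otherwise. The panel is independent of these choices, since the algorithm sees only the agents.

Let $F$ be the event that, for some $t\ge1$, fewer than $sk$ panel members are at distance $3$ from $a_t$. Then $\Pr[F]=1-(1-\beta)^{m-1}$, and $\hat a\ne a_0$ on $F$. With $Z=\max_{t\ge1}|\mu f_{a_t}-(1+2p)|$, we therefore have
$$\mu f_{\hat a}\ge1+2s+2(p-s)\mathbf 1_F-Z.$$
By the law of large numbers, $\mathbb EZ\to0$ as $n\to\infty$. In every realization the optimal average cost is at most $1+2s$. Averaging over the realizations shows that one of them gives the claimed bound up to $o(1)$. Let $n\to\infty$. ∎

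### Proof of Theorem 1(b)

By enlarging $\kappa$, we may assume that $m$ is large.

Suppose first that $\rho\ge2\ln\ell$. Take $p=1-1/\ell$ and $s=1/\ell$. Then $\beta\ge\ell^{-k}\ge m^{-1/2}$, and Lemma 9 gives $\operatorname{dist}-1\ge2-O(1/\ell)$. This suffices because $\varphi<2$.

Now suppose that $\rho<2\ln\ell$, so that (4) holds. Let $\delta=\ell^{-1/3}\le1/4$. Let $(q,p)$ attain $\varphi((1-2\delta)\rho)$, and put $s=q+\delta\sqrt\rho$. The function $x\mapsto2(p-x)/(1+2x)$ is $6$-Lipschitz on $[0,\infty)$. By Lemma 7(a) and (4),
$$\frac{2(p-s)}{1+2s}\ge(1-2\delta)\varphi(\rho)-6\delta\sqrt\rho\ge\big(1-O(\ell^{-1/4})\big)\varphi(\rho).\tag{8}$$
In particular, $s<p$ for large $m$.

Let $\alpha=\Pr[\operatorname{Bin}(k,q)<sk]$. Chebyshev's inequality gives $1-\alpha\le1/(4k\delta^2\rho)=\delta/4$. The data-processing inequality for relative entropy gives
$$(1-2\delta)\ell\ge k\operatorname{kl}(q\|p)\ge\operatorname{kl}(\alpha\|\beta)\ge\alpha\ln(1/\beta)-\ln2.$$
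Hence $\ln(1/\beta)\le(1-\delta)\ell+2\ln2$, that is, $\beta\ge m^{\delta-1}/4$. Since $m^\delta=\exp(\ell^{2/3})$,
$$(1-\beta)^{m-1}\le\exp(-m^\delta/8)=O(\ell^{-1/4}).$$
Lemma 9 and (8) finish the proof. ∎

### Proof of Theorem 3(d)

For $m$ above an absolute constant, use Theorem 1(b) and Lemma 7(d). For the remaining $m\ge2$, a lower bound of $\Omega(k^{-1/2})$ suffices.

Take $p=\frac12$ and $s=\frac12-\frac1{4\sqrt k}$. Then $\beta=\Pr[S<-\sqrt k/2]$, where $S$ is a sum of $k$ independent uniform signs. We have $\mathbb ES^2=k$ and $\mathbb ES^4\le3k^2$, so the Paley–Zygmund inequality gives $\Pr[S^2>k/4]\ge3/16$. By symmetry, $\beta\ge3/32$. Lemma 9 yields $\operatorname{dist}-1\ge3/(128\sqrt k)$. ∎

### Proof of Corollary 2

By Lemma 7, the ratio $\varphi((1+\gamma)x)/\varphi(x)$ is continuous and exceeds $1$ on $(0,I(\varepsilon_0)]$. It tends to $\sqrt{1+\gamma}$ as $x\to0$. Its infimum $\lambda$ on this interval is therefore greater than $1$.

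If $\rho\le I(\varepsilon)/(1+\gamma)$, then $\varphi(\rho)\le\varepsilon/\lambda$. If $\rho\ge(1+\gamma)I(\varepsilon)$, then $\varphi(\rho)\ge\lambda\varepsilon$. Both claims follow from Theorem 1 once $\kappa\ell^{-1/4}<1-1/\lambda$. ∎

## 6. Ex-post distortion $5+\Theta(1/k)$

### The algorithm

Let $g(i)=\mu f_i$ be the average distance from agent $i$ to the population. Number the agents so that $g(1)\ge\dots\ge g(n)$.

If $k$ divides $n$, the algorithm cuts this list into $k$ consecutive blocks of equal size. It draws one agent from each block, uniformly and independently.

For general $n$, we need a rounding that preserves (1) exactly. We use a determinantal sampling design built from plane rotations, in the manner of Loonis and Mary [LM15].

**Lemma 10.** For $1\le k\le n$ there is a distribution over $k$-subsets of $\{1,\dots,n\}$ that satisfies (1), and in which every possible panel $i_1<\dots<i_k$ has $i_s>(s-1)n/k$ for all $s$.

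*Proof.* Let $\sigma=k/n$. We construct $v_1,\dots,v_n\in\mathbb R^k$ with $\|v_i\|^2=\sigma$, maintaining the following invariant. The matrix $S_t=\sum_{i\le t}v_iv_i^\top$ has $\lfloor t\sigma\rfloor$ eigenvalues equal to $1$, and its only other nonzero eigenvalue, if any, is the fractional part of $t\sigma$.

The invariant holds for $t=0$. Given it for some $t<n$, write $S_t=Q+\alpha uu^\top$. Here $Q$ is an orthogonal projection of rank $\lfloor t\sigma\rfloor$, $u\in\ker Q$ is a unit vector, and $\alpha=t\sigma-\lfloor t\sigma\rfloor$.

If $\alpha+\sigma\le1$, take $v_{t+1}=\sqrt\sigma\,u$.

Otherwise $\lfloor t\sigma\rfloor+1<(t+1)\sigma\le k$, so $\ker Q$ contains a unit vector $u'\perp u$. Take
$$v_{t+1}=\sqrt\sigma\,\big(\sqrt{1-x}\,u+\sqrt x\,u'\big),\qquad x=\frac{\alpha+\sigma-1}{\alpha\sigma}.$$
We have $0<x\le1$ because $(1-\alpha)(1-\sigma)\ge0$. On the span of $u$ and $u'$, the matrix $S_{t+1}$ has trace $\alpha+\sigma$ and determinant $\alpha\sigma x=\alpha+\sigma-1$. Its eigenvalues there are $1$ and $\alpha+\sigma-1$, so the invariant is preserved.

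At the end, $S_n$ is the identity. Give each $k$-set $T$ the probability $\det(v_i:i\in T)^2$. These numbers sum to $\det S_n=1$ by the Cauchy–Binet formula. The same formula and the AM–GM inequality give
$$\mathbb E\prod_{i\in P}h(i)=\det\Big(\sum_ih(i)v_iv_i^\top\Big)\le\Big(\frac1k\sum_ih(i)\|v_i\|^2\Big)^k=(\mu h)^k.$$

Finally, the vectors of a possible panel are linearly independent. Hence $s\le\operatorname{rank}S_{i_s}=\lceil i_s\sigma\rceil$, which gives $i_s>(s-1)n/k$. ∎

When $k$ divides $n$, this is the block rule above. In general it is a projection determinantal process, which can be sampled with polynomially many arithmetic operations [HKPV06].

### Proof of Theorem 4(a)

Apply Lemma 10 to the agents sorted by $g$. The resulting algorithm is iid-dominated, and hence fair by Lemma 5. Fix any panel $i_1<\dots<i_k$ in its support.

Put $\bar g=\mu g$. The triangle inequality through $c$ gives $\bar g\le2\mu f_c=2$. The triangle inequality through agent $n$ gives $\bar g\le2g(n)$.

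Let $G(x)=g(\lceil x\rceil)$ for $x\in(0,n]$. For $s\ge2$, Lemma 10 implies that $g(i_s)\le G(x)$ whenever $(s-2)n/k<x\le(s-1)n/k$. Therefore
$$\sum_{s=2}^kg(i_s)\le\frac kn\int_0^{(k-1)n/k}G(x)\,dx\le k\bar g-g(n)\le\Big(k-\frac12\Big)\bar g\le2k-1.\tag{9}$$

Let $z=f_{\hat a}-f_c$, so that $\mu z=\Delta$. For all agents $i,j$ we have $z(j)\le z(i)+2d(i,j)$. Averaging over $j$ gives
$$z(i)\ge\Delta-2g(i).\tag{10}$$
For the first panel member we use instead
$$z(i_1)\ge-D\ge-(\mu f_{\hat a}+\mu f_c)=-(2+\Delta).$$
Since the panel weakly prefers $\hat a$ to $c$, (9) and (10) give
$$0\ge\sum_{s=1}^kz(i_s)\ge-(2+\Delta)+(k-1)\Delta-2(2k-1)=(k-2)\Delta-4k.$$
Thus $1+\Delta\le1+\frac{4k}{k-2}=5+\frac8{k-2}$. ∎

**Remark.** If fairness is dropped, select the $k$ agents with the smallest $g$. Then (10) gives $0\ge\nu z\ge\Delta-2\bar g\ge\Delta-4$. Together with the lower bound of [CMP24], this shows that the optimal deterministic distortion is exactly $5$ for every $k$.

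### Proof of Theorem 4(b)

We add an outlier to the deterministic lower-bound instance of [CMP24]. Fix $t$ with $4\le t<4(k-1)/(k-2)$. Take $n-1$ ordinary agents at pairwise distance $2$, and one outlier at distance $t$ from all of them. By fairness, some panel $P$ in the support contains the outlier.

Add two alternatives $a$ and $c$ with $d(a,c)=t$ and the following distances.

| Agent | Distance to $c$ | Distance to $a$ |
|---|---|---|
| ordinary, outside $P$ | $1$ | $t+1$ |
| ordinary, in $P$ | $3$ | $t-1$ |
| outlier | $t+1$ | $1$ |

This is a metric, as the four types of triangles show.

- Three agents give side lengths $(2,2,2)$ or $(2,t,t)$.
- For two ordinary agents and an alternative, the two distances to the alternative are at least $1$ and differ by at most $2$.
- The outlier, an ordinary agent and an alternative give $(t,t+1,1)$, $(t,t+1,3)$ or $(t,t-1,1)$.
- An agent and both alternatives give $(t,t+1,1)$ or $(t,t-1,3)$.

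The panel's total distance to $a$ minus its total distance to $c$ is $(k-1)(t-4)-t<0$. So the panel chooses $a$. As $n\to\infty$, we have $\mathrm{SC}(a)/\mathrm{SC}(c)\to t+1$. Letting $t\uparrow4(k-1)/(k-2)$ gives the bound $5+4/(k-2)$. ∎

## 7. What remains open

The leading constant in Theorem 1 is sharp as $m\to\infty$. For fixed $m$, Theorem 3 determines the excess distortion only up to an absolute constant factor. The optimal ex-post distortion of fair algorithms is $5+c_k/(k-2)$ with $4\le c_k\le8$, and we have not determined $c_k$.
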